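\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hl}{(-\Delta)^s}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Asymptotic symmetry for fractional reaction-diffusion equations\\
via a sign-changing barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jarohs and Weth proved that, for symmetric and monotone data, every nonzero
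limit profile of a nonnegative, bounded, uniformly continuous solution of the
Dirichlet problem for $\partial_t u+\hl u=f(t,x,u)$ is even in $x_1$ and
strictly decreasing in $|x_1|$. We give a short, self-contained proof. It rests
on one comparison principle and on the observation that any smooth bump,
lowered by a small constant and damped exponentially in time, is a barrier for
antisymmetric supersolutions. No Harnack inequality, extension problem, small
volume principle or regularity theory is needed. The proof also removes the
assumptions on the boundary of the domain and on the number of components of
its caps.
\end{abstract}

\section{Introduction}

Let $s\in(0,1)$, let $\Omega\subset\R^N$ be a nonempty bounded open set, and
let $\cB\subset\R$ be an open interval. This note concerns the large time shape
of nonnegative solutions of
\[
(P)\qquad\left\{
\begin{aligned}
\partial_t u+\hl u&=f(t,x,u)&&\text{in }(0,\infty)\times\Omega,\\
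u&=0&&\text{on }(0,\infty)\times(\R^N\setminus\Omega).
\end{aligned}\right.
\]
We work in the weak setting of Jarohs and Weth \cite{JW14}. Let
$K(x)=c_{N,s}|x|^{-N-2s}$ be the kernel of the fractional Laplacian, and put
\[
\cE(v,w)=\frac12\int_{\R^N}\int_{\R^N}(v(x)-v(y))(w(x)-w(y))K(x-y)\,dx\,dy .
\]
The spaces $\cH^s_0(\Omega)$ and $C_0(\Omega)$ consist of the functions in
$H^s(\R^N)$ and $C(\R^N)$, respectively, that vanish outside $\Omega$. A
\emph{solution} of $(P)$ is a function
$u\in C((0,\infty),\cH^s_0(\Omega)\cap C_0(\Omega))\cap
C^1((0,\infty),L^2(\Omega))$ that maps $(0,\infty)\times\Omega$ into $\cB$ and
satisfies
\begin{equation}\label{weak}
\int_\Omega\partial_t u\,w\,dx+\cE(u(t),w)=\int_\Omega f(t,x,u)\,w\,dx
\qquad\text{for }w\in\cH^s_0(\Omega),\ t>0.
\end{equation}
Its limit set $\omega(u)\subset C_0(\Omega)$ consists of the uniform limits of
sequences $u(t_n)$ with $t_n\to\infty$. Writing $x=(x_1,x')$, we impose three
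conditions on the data.
\begin{itemize}
\item[(D)] If $x\in\Omega$ and $|\theta|\le1$, then $(\theta x_1,x')\in\Omega$.
\item[(F1)] The function $f$ is continuous on
$(0,\infty)\times\Omega\times\cB$, and $f(t,x,\cdot)$ is Lipschitz on each
bounded subset of $\cB$, uniformly in $t$ and $x$.
\item[(F2)] If $t>0$, $x\in\Omega$ and $|\theta|\le1$, then
$f(t,(\theta x_1,x'),\cdot)\ge f(t,x,\cdot)$ on $\cB$.
\end{itemize}

\begin{theorem}\label{main}
Assume (D), (F1) and (F2). Let $u\ge0$ be a solution of $(P)$ such that
\begin{itemize}
\item[(U1)] $u\le c_u$ on $(0,\infty)\times\Omega$ for some $c_u>0$;
\item[(U2)] $u$ is uniformly continuous on $[1,\infty)\times\overline\Omega$.
\end{itemize}
Then each $z\in\omega(u)$ is even in $x_1$. Unless $z\equiv0$, it is also
strictly decreasing in $|x_1|$ and strictly positive in $\Omega$.
\end{theorem}

A time-periodic solution satisfies (U1) and (U2), and each $u(t)$ lies in
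$\omega(u)$. This gives the following special case.

\begin{corollary}
Assume (D), (F1) and (F2), and let $u\ge0$ be a stationary or time-periodic
solution of $(P)$. Whenever $u(t)\not\equiv0$, the function $u(t)$ is even in
$x_1$ and strictly decreasing in $|x_1|$ in $\Omega$.
\end{corollary}

\begin{remark}
Theorem~\ref{main} contains \cite[Theorem 1.1]{JW14}, where (U2) is stated in
the equivalent form of equicontinuity of the time translates of $u$. That
theorem has two more hypotheses. First, $\Omega$ is a Lipschitz domain. Second,
either $0\notin\omega(u)$, or each cap $\Omega\cap\{x_1>\lambda\}$ with
$\lambda>0$ has finitely many components. We use neither hypothesis.
\end{remark}

We use the moving plane method of Alexandrov, Serrin and Gidas--Ni--Nirenberg
\cite{GNN79}, in the parabolic form developed by Pol\'a\v cik \cite{P07} and
adapted to $(P)$ in \cite{JW14}. The hard case is the one in which $\omega(u)$
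contains both zero and a nonzero function. The difference $v$ between the
reflected solution and $u$ then has no positive lower bound for large times,
even on compact sets, and one has to show that its negative part never
overtakes its positive part. In \cite{JW14} this is done with three tools: a
small volume maximum principle, an antisymmetric Harnack inequality derived
from \cite{FK13}, and a subsolution estimate for the Caffarelli--Silvestre
extension.

Chen, Wang, Niu and Hu \cite{CWNH21} later developed a more elementary,
pointwise method; see \cite{CS26} for a recent adaptation to mixed operators.
Their result on bounded domains \cite[Theorem 1]{CWNH21} does not cover that of
\cite{JW14}. It concerns positive classical solutions in a ball, with
$f=f(t,u)$ H\"older continuous in $t$ and $f(t,0)\ge0$. Their method also uses
parabolic regularity theory to pass to a limit equation.

Here we control both parts of $v$ at once, by the barrier
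\begin{equation}\label{barrier}
e^{-\gamma t}\bigl(\phi(x)-\eps\bigr)\qquad\text{on the half space }\{x_1>0\},
\end{equation}
where $\phi\not\equiv0$ is an arbitrary nonnegative test function. Its odd
extension is a subsolution on bounded subsets of the half space, for the
following reasons. Where $\phi$ is not small, it suffices to take $\gamma$
large. Where $\phi$ is small, the fractional Laplacian of the odd extension of
$\phi$ is strictly negative, and this absorbs the error caused by $\eps$,
except near the hyperplane. Near the hyperplane, the jump of the barrier
contributes a multiple of $-\eps x_1^{-2s}$, which absorbs the error there.

Several ingredients come from earlier work. The outline of
Section~\ref{sec:proof} is that of \cite{P07,JW14}, and Lemma~\ref{strict} is a
variant of \cite[Lemma 3.2(iii)]{JW14}. The folding of $\cE$ onto a half space
and the truncated test function in Proposition~\ref{comp} are taken from
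\cite[Section 2]{JW14}. The use of the weight $x_1^{-2s}$ is the idea of the
narrow region principle \cite{CLL17,CWNH21}. Spreading positivity from a
distant bump, as in Proposition~\ref{pos}, is a known device: see
\cite{FJ15,JW16} for elliptic and \cite{CWNH21,WC20} for parabolic equations.
Decaying sign-changing subsolutions, the closest relatives of \eqref{barrier},
were used for problems on $\R^N$ with a stable zero state in \cite{P05} and, in
antisymmetric form, in \cite[Section 4]{CWNH21}. Our contribution is the
observation that \eqref{barrier} works for every $\phi$, with no stability
assumption, and that it replaces the three tools of \cite{JW14}. None of these
earlier results is used in the proofs.

Section~\ref{sec:linear} contains the comparison principle and two consequences
of it. In Section~\ref{sec:proof} we move the plane.

\subsection{Notation}

We put $H=\{x\in\R^N:x_1>0\}$, $\bar x=(-x_1,x')$ and $v^\pm=\max\{\pm v,0\}$.
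A function $v$ on $\R^N$ is \emph{antisymmetric} if $v(\bar x)=-v(x)$ for all
$x$. A \emph{bump} is a function $\phi\in C_c^\infty(H)$ with $\phi\ge0$ and
$\phi\not\equiv0$, extended by zero to $\R^N$.

Only the following basic facts are taken for granted; see e.g.\ \cite{NPV12}.
The space $H^s(\R^N)$ is preserved by multiplication with functions in
$C_c^\infty(\R^N)$ and by the maps $h\mapsto(h-b)^+$, $b\ge0$. For
$\eta\in C_c^\infty(\R^N)$, the function
$\hl\eta(x)=P.V.\int(\eta(x)-\eta(y))K(x-y)\,dy$ is bounded and continuous, and
$\cE(\eta,w)=\int w\,\hl\eta\,dx$ for $w\in H^s(\R^N)$.

\section{Lower bounds for antisymmetric supersolutions}\label{sec:linear}

A constant $L>0$ is fixed in this section.

\begin{definition}\label{def}
Let $U\subset H$ be open and bounded. An \emph{antisymmetric supersolution on
$U$} is a bounded continuous function $v$ on $(0,\infty)\times\R^N$ with
$v\in C^1((0,\infty),L^2(U))$ and the following properties for each $t>0$. The
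function $v(t)$ is antisymmetric, belongs to $H^s(\R^N)$, is nonnegative on
$H\setminus U$, and satisfies
\begin{equation}\label{super}
\int_U\partial_t v\,w\,dx+\cE(v(t),w)\ge-L\int_U|v|\,w\,dx
\end{equation}
for all nonnegative $w\in H^s(\R^N)$ with compact support in $U$.
\end{definition}

For $\phi\in C_c^\infty(H)$ we write $\phi^o(x)=\phi(x)-\phi(\bar x)$ and
$A\phi=\hl\phi^o$. Since $K(x-y)>K(x-\bar y)$ for distinct $x,y\in H$, every
bump $\phi$ satisfies
\begin{equation}\label{neg}
A\phi(x)=-\int_H\phi(y)\bigl[K(x-y)-K(x-\bar y)\bigr]\,dy<0
\qquad\text{if $x\in H$ and $\phi(x)=0$.}
\end{equation}
The integral converges because $\phi(y)=O(|x-y|^2)$ at such a point. Also, by
translation and scaling, there is $C=C(N,s)>0$ such that
\begin{equation}\label{kappa}
\kappa(x):=2\int_HK(x-\bar y)\,dy=Cx_1^{-2s}\qquad\text{for }x\in H.
\end{equation}

\subsection{A comparison principle}

\begin{proposition}\label{comp}
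Let $v$ be an antisymmetric supersolution on $U$, let $D\subset U$ be open, and
let $T=[t_0,t_1]\subset(0,\infty)$. Let $b\in C^1(T)$ be positive, and let
$g(t,x)=\sum_i a_i(t)\phi_i(x)$ be a finite sum with bumps $\phi_i$ and
nonnegative $a_i\in C^1(T)$. Suppose that
\begin{align}
\partial_tg+Ag+Lg&\le b'+(\kappa-L)b&&\text{in }T\times D,\label{sub}\\
v&>g-b&&\text{on }(\{t_0\}\times H)\cup(T\times(H\setminus D)).\label{bdry}
\end{align}
Then $v\ge g-b$ on $T\times H$.
\end{proposition}

\begin{proof}
Put $h=g^o-v$ and $w=(h-b)^+1_H$, and fix $t\in T$. The function $h$ is
antisymmetric, so it vanishes on $\partial H$. By \eqref{bdry}, the set
$\{x\in\overline H:h\ge b\}$ is therefore a compact subset of $D$. Hence
$w=\eta\,(h-b)^+$ for a cutoff $\eta\in C_c^\infty(D)$, and $w$ is admissible
in \eqref{super}.

Since $h$ is antisymmetric and $w=0$ outside $H$,
\begin{align*}
\cE(h,w)={}&\frac12\int_H\int_H(h(x)-h(y))(w(x)-w(y))K(x-y)\,dx\,dy\\
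&+\int_H\int_H(h(x)+h(y))\,w(x)K(x-\bar y)\,dx\,dy .
\end{align*}
On $H$, $w$ is a nondecreasing function of $h$, so the first integrand is
nonnegative. We thus get a lower bound if we replace $K(x-y)$ by the smaller
kernel $K(x-\bar y)$. This kernel is symmetric in $x$ and $y$, so the first
term becomes
\[
\int_H\int_H(h(x)-h(y))\,w(x)K(x-\bar y)\,dx\,dy .
\]
This integral converges absolutely, since $h$ is bounded and $w$ has compact
support in $H$. Adding the second term gives
\[
\cE(h,w)\ge\int_D\kappa hw\,dx\ge\int_D\kappa bw\,dx,
\]
and therefore
\begin{equation}\label{energy}
\cE(v,w)=\cE(g^o,w)-\cE(h,w)\le\int_D(Ag-\kappa b)\,w\,dx .
\end{equation}

The function $m(t)=\int_Dw^2\,dx$ is of class $C^1$, because
$h-b\in C^1(T,L^2(D))$. Where $w>0$ we have $|v|=|g-b-w|\le g+b+w$. So
\eqref{super}, \eqref{energy} and \eqref{sub} yield
\begin{align*}
\tfrac12m'&=\int_D(\partial_tg-b'-\partial_tv)\,w\,dx\\
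&\le\int_D\bigl(\partial_tg-b'+Ag-\kappa b+L(g+b+w)\bigr)\,w\,dx\le Lm .
\end{align*}
Since $m(t_0)=0$ by \eqref{bdry}, it follows that $m\equiv0$ on $T$. As $w$ is
continuous, $w\equiv0$.
\end{proof}

\subsection{A strong maximum principle for limit profiles}

\begin{proposition}\label{pos}
Let $v$ be an antisymmetric supersolution on $U$ that is uniformly continuous
on $[1,\infty)\times H$ and satisfies $\|v^-(t)\|_{L^\infty(H)}\to0$ as
$t\to\infty$. Suppose that $t_n\to\infty$ and that $v(t_n)\to\zeta$ uniformly
on $H$. If $\zeta\not\equiv0$, then $\zeta>0$ in $U$.
\end{proposition}

\begin{proof}
Let $x_0\in U$. As $\zeta$ is continuous, nonnegative and nonzero, there is a
bump $\psi$ with $x_0\notin\supp\psi$ and $\zeta>\psi$ on $\supp\psi$. Choose
an open ball $D\ni x_0$ with $\overline D\subset U\setminus\supp\psi$, and a
bump $\phi$ supported in $D$ with $\phi(x_0)>0$. By \eqref{neg},
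$\max_{\overline D}A\psi<0$. After multiplying $\phi$ by a small positive
constant, we thus have
\begin{equation}\label{small}
A\psi+(1+L)\phi+|A\phi|\le0\qquad\text{in }D.
\end{equation}
By uniform continuity there is $\tau\in(0,1]$ such that, for large $n$, we have
$v>\psi$ on $T_n\times\supp\psi$, where $T_n=[t_n-\tau,t_n]$. Since
$\|v^-(t)\|_{L^\infty(H)}\to0$, there are positive numbers $\eps_n\to0$ such
that
\begin{equation}\label{almost}
v>\psi-\eps_n\qquad\text{on }T_n\times H\text{ for large }n.
\end{equation}
We apply Proposition~\ref{comp} on $T_n\times D$ with
\[
g=\psi+(t-t_n+\tau)\phi,\qquad b=\eps_ne^{L(t-t_n+\tau)}.
\]
The left side of \eqref{sub} is nonpositive by \eqref{small}, and the right
side equals $\kappa b>0$. On the set in \eqref{bdry} we have $g=\psi$ and
$b\ge\eps_n$, so \eqref{bdry} follows from \eqref{almost}. We obtain
$v(t_n,x_0)\ge\tau\phi(x_0)-\eps_ne^{L\tau}$, and in the limit
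$\zeta(x_0)\ge\tau\phi(x_0)>0$.
\end{proof}

\subsection{A lower bound for all later times}

The next estimate takes the place of the main linear theorem of \cite{JW14}.

\begin{proposition}\label{persist}
For every bump $\phi$ and every $R>0$ there are $\gamma,\eps>0$ with the
following property. Let $v$ be an antisymmetric supersolution on a set $U$ with
$\supp\phi\subset U\subset H\cap B_R(0)$. If $v(t_0)>\phi-\eps$ on $H$ for some
$t_0>0$, then
\[
v(t)\ge e^{-\gamma(t-t_0)}(\phi-\eps)\qquad\text{on $H$ for all }t\ge t_0 .
\]
In particular, $\|v^-(t)\|_{L^\infty(H)}\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
We use Proposition~\ref{comp} with $D=U$, $g=e^{-\gamma(t-t_0)}\phi$,
$b=\eps e^{-\gamma(t-t_0)}$ and arbitrary $t_1>t_0$. Condition \eqref{bdry}
holds at $t_0$ by assumption, and on $H\setminus U$ because $v\ge0=g$ there.
For \eqref{sub} it suffices to have
\begin{equation}\label{stat}
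A\phi-(\gamma-L)\phi\le\eps(\kappa-L-\gamma)\qquad\text{in }H\cap B_R(0).
\end{equation}

We first choose $\gamma$. By \eqref{neg}, $\phi$ is positive on the compact set
$\{x\in\supp\phi:A\phi(x)\ge0\}$, and $A\phi<0$ at all other points of $H$. So
we can fix $\gamma>L$ so large that the left side of \eqref{stat} is negative
throughout $H$.

We then choose $\eps$. By \eqref{kappa}, there is $\delta\in(0,R)$ such that
$\kappa\ge L+\gamma$ for $0<x_1\le\delta$. In this strip \eqref{stat} holds for
every $\eps>0$. On the compact set $\{x_1\ge\delta,\ |x|\le R\}$, the left side
of \eqref{stat} is at most $-c$ for some $c>0$. Hence \eqref{stat} holds there
too if $\eps=c/(L+\gamma)$.
\end{proof}

\section{Proof of the symmetry theorem}\label{sec:proof}

Let $u$ be as in Theorem~\ref{main}. We assume that $\omega(u)$ contains a
nonzero function, since otherwise there is nothing to prove. By (D) and (F2)
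with $\theta=-1$, the reflected function $\tilde u(t,x)=u(t,\bar x)$ satisfies
the same assumptions as $u$. By (F1) and (U1), we can fix a common Lipschitz
constant $L>0$ for the functions $f(t,x,\cdot)$ on the set
$u((0,\infty)\times\Omega)$.

It is convenient to keep the half space fixed and to translate the solution.
Put $l=\sup\{x_1:x\in\Omega\}$. For $\lambda\in[0,l)$ and $z:\R^N\to\R$, let
\[
U_\lambda=\{x\in H:(\lambda+x_1,x')\in\Omega\},\qquad
W_\lambda z(x)=z(\lambda-x_1,x')-z(\lambda+x_1,x'),
\]
and set $v_\lambda(t)=W_\lambda u(t)$. The set $U_\lambda$ is open, bounded,
nonempty and contained in $\{0<x_1<l-\lambda\}$. By (D), we have
$U_\mu\subset U_\lambda\subset U_0$ for $0\le\lambda\le\mu<l$.

The function $v_\lambda$ is an antisymmetric supersolution on $U_\lambda$.
Indeed, it inherits the required regularity from $u$, and on
$H\setminus U_\lambda$ it equals $u(t,\lambda-x_1,x')\ge0$. For
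$x\in U_\lambda$, put $x^\pm=(\lambda\pm x_1,x')$. Since
$|\lambda-x_1|\le\lambda+x_1$, both points lie in $\Omega$, and (F2) gives
\begin{align*}
f(t,x^-,u(t,x^-))-f(t,x^+,u(t,x^+))
&\ge f(t,x^+,u(t,x^-))-f(t,x^+,u(t,x^+))\\
&\ge-L|v_\lambda(t,x)|.
\end{align*}
Given $w$ as in Definition~\ref{def}, we test \eqref{weak} with
$y\mapsto w(\lambda-y_1,y')$ and with $y\mapsto w(y_1-\lambda,y')$. Changing
variables and subtracting, we obtain \eqref{super}.

Since $u$ vanishes outside $\Omega$, (U2) implies that $u$ is uniformly
continuous on $[1,\infty)\times\R^N$. Hence so is each $v_\lambda$, and
\begin{equation}\label{cont}
\sup_{t\ge1}\|v_\lambda(t)-v_\mu(t)\|_{L^\infty(H)}\to0
\qquad\text{as }\lambda\to\mu .
\end{equation}
We will prove that, for all $\lambda\in[0,l)$,
\[
(S_\lambda)\qquad\|v_\lambda^-(t)\|_{L^\infty(H)}\to0\quad\text{as }t\to\infty .
\]
Note that $(S_\lambda)$ implies $W_\lambda z\ge0$ on $H$ for all
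$z\in\omega(u)$.

\begin{lemma}\label{start}
$(S_\lambda)$ holds for all $\lambda<l$ close enough to $l$.
\end{lemma}

\begin{proof}
For such $\lambda$ we have $\kappa\ge L+1$ in $U_\lambda$, by \eqref{kappa}.
Proposition~\ref{comp} with $D=U_\lambda$, $t_0=1$, $g=0$ and $b=2c_ue^{1-t}$
then gives $v_\lambda(t)\ge-2c_ue^{1-t}$ on $H$ for $t\ge1$.
\end{proof}

\begin{lemma}\label{strict}
Let $z\in\omega(u)$ be nonzero. If $\lambda\in(0,l)$ and $(S_\lambda)$ holds,
then $W_\lambda z>0$ in $U_\lambda$.
\end{lemma}

\begin{proof}
Let $[\alpha,\beta]\subset[-l,l]$ be the smallest interval containing the first
coordinates of all points of $\supp z$. If $W_\mu z\equiv0$ on $H$, then $z$ is
symmetric about $\{x_1=\mu\}$, so $\mu=(\alpha+\beta)/2$. Thus
Proposition~\ref{pos} shows that
\begin{equation}\label{alt}
W_\mu z>0\text{ in }U_\mu\qquad
\text{whenever $(S_\mu)$ holds and }\mu\ne\tfrac{\alpha+\beta}{2}.
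\end{equation}
Suppose that $\beta<l$. By Lemma~\ref{start}, $(S_\mu)$ holds for some
$\mu\in(0,l)$ with $\mu>(l+\beta)/2$. For $x\in U_\mu$ we then have
$\mu\pm x_1>2\mu-l>\beta$, and so $W_\mu z(x)=0$. This contradicts \eqref{alt}.
Hence $\beta=l$, and the same argument for $\tilde u$ gives $\alpha=-l$.
Therefore \eqref{alt} applies to $\mu=\lambda>0$.
\end{proof}

\begin{lemma}\label{all}
$(S_\lambda)$ holds for all $\lambda\in[0,l)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{start}, we may define
\[
\lambda_0=\inf\{\mu\in[0,l):(S_\lambda)\text{ holds for all }
\lambda\in[\mu,l)\}.
\]
Then $(S_{\lambda_0})$ holds by \eqref{cont}, and it remains to show that
$\lambda_0=0$. Suppose that $\lambda_0>0$, and take a nonzero $z\in\omega(u)$.
The function $W_{\lambda_0}z$ is nonnegative on $H$, and positive in
$U_{\lambda_0}$ by Lemma~\ref{strict}. So there is a bump $\phi$ supported in
$U_{\lambda_0}$ with $\phi\le W_{\lambda_0}z$ on $H$.

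Fix $R$ with $U_0\subset B_R(0)$, and let $\eps$ be given by
Proposition~\ref{persist} for $\phi$ and $R$. Choose $t_0\ge1$ with
$\|v_{\lambda_0}(t_0)-W_{\lambda_0}z\|_{L^\infty(H)}<\eps/2$. By \eqref{cont},
for all $\lambda\in(0,\lambda_0)$ close enough to $\lambda_0$ we have
\[
v_\lambda(t_0)>W_{\lambda_0}z-\eps\ge\phi-\eps\qquad\text{on }H.
\]
Since $\supp\phi\subset U_\lambda\subset H\cap B_R(0)$,
Proposition~\ref{persist} yields $(S_\lambda)$ for all these $\lambda$. This
contradicts the definition of $\lambda_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $z\in\omega(u)$. By $(S_0)$ we have $z(\bar x)\ge z(x)$ for $x\in H$.
Lemma~\ref{all} applied to $\tilde u$ gives the reverse inequality, so $z$ is
even in $x_1$.

Now let $z\not\equiv0$, and let $0\le p<q$ with $(q,x')\in\Omega$. Then
$\lambda=\frac{p+q}2\in(0,l)$ and $x=(\frac{q-p}2,x')\in U_\lambda$. By
Lemmas~\ref{strict} and~\ref{all},
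\[
z(p,x')-z(q,x')=W_\lambda z(x)>0 .
\]
Thus $z$ is strictly decreasing in $|x_1|$ in $\Omega$. Since $z\ge0$ and
$\Omega$ is open, it follows that $z>0$ in $\Omega$.
\end{proof}

\end{document}
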